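# Exact Critical Exponents and Intensity Spreading in the Smoothed-Cubic Model of Random Lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mode-locked random laser with four-body disordered interactions and the smoothed-cubic constraint $\sum_k|a_k|^4=N$. Simulations suggest a glass transition in the class of the Random Energy Model, without intensity condensation. For a periodic frequency comb with complex couplings, we obtain the critical temperature from a single-mode formula and prove that the exponents are $\alpha=0$ and $\nu_{\rm eff}=2$. The specific heat does not diverge, and it drops by a finite amount in a window of width $N^{-1/2}$. For the simulated model, with random frequencies and real couplings, we prove that the inverse participation ratios are of order $1/N$ at every temperature. We exclude condensation on finitely many modes whenever the number of couplings grows as $N^A$ with $A>1$. On sparse graphs, contrary to what was expected, the intensity localizes at every temperature.

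## I. INTRODUCTION

In a random laser, the feedback for stimulated emission comes from multiple scattering instead of mirrors [1]. Many modes compete for the same gain, and in some compounds the spectra of different pump shots are correlated like the replicas of a spin glass [2]. Statistical mechanics treats the $N$ mode amplitudes as complex spins with random four-body couplings. When all modes share one frequency, the interaction graph is complete and the replica method solves the model [3].

With distinct frequencies, four modes interact only if they obey the frequency matching condition (FMC)
$$|\omega_{k_1}-\omega_{k_2}+\omega_{k_3}-\omega_{k_4}|<\gamma. \tag{1}$$
The universality class on the resulting mode-locked (ML) graph has remained unsettled. With a spherical constraint, simulations gave exponents [4,5] different from the values $\alpha=0$, $\nu_{\rm eff}=2$ of the Random Energy Model (REM) [6]. They also showed a partial condensation of the intensity [7].

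Benedetti and Leuzzi [8] replaced the sphere by a smoothed cube. From sizes $N\le112$ they estimated $\alpha=0.57\pm0.23$ and $\nu_{\rm eff}=1.83\pm0.72$, close to what the REM gives at small sizes. They saw no condensation and conjectured that it is absent on sparse graphs too.

On the analytic side, Ref. [9] gives a replica treatment of an ML model in Fourier space. Rigorous results on the transition are known for the REM [10] and for fully connected $p$-spin and spiked tensor models with independent spins [11,12]. Two features keep these results from applying here. The covariance of the energy depends on $N$ Fourier components of the overlap, and the distribution of the spin lengths changes with temperature.

In this work we prove two theorems. Theorem 1 gives the critical temperature and the exact exponents. It concerns the periodic comb introduced in Ref. [5], with complex couplings. We do not prove it for the open band of random frequencies, or for the real couplings, used in Ref. [8]. Theorem 2, on condensation, holds for the model of Ref. [8] itself.

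In Sec. II we define the models and the critical temperature. In Sec. III we collect the analytic tools. In Sec. IV we state and prove the results, and in Sec. V we discuss what remains open. Three technical proofs are in the appendices.

## II. MODELING THE MODE-LOCKED LASER

### A. Gain saturation and equilibrium distribution

Let $a_k\in\mathbb C$ be the amplitudes and $I_k=|a_k|^2$ the intensities. Let $\mu$ be the probability measure proportional to $\delta(N-\sum_k|a_k|^4)\,d^{2N}a$. Under $\mu$ the phases are uniform, and $I$ is uniform on the positive part of the sphere $\sum_kI_k^2=N$. The energy is $-H$, with
$$H(a)=\sum_e{\rm Re}\big(J_e\,a_{k_1}\bar a_{k_2}a_{k_3}\bar a_{k_4}\big),\qquad Z(\beta)=\int e^{\beta H}d\mu .$$
Each interaction $e$ involves four distinct modes, and the $J_e$ are independent centered Gaussians.

We write $\langle\cdot\rangle$ for the Gibbs average and $\mathbb E$ for the average over the couplings. The constants $c,C>0$ may change from line to line. They are uniform in large $N$ and in $\beta$ on compact subsets of $(0,\infty)$. We write $f\asymp g$ if $cg\le f\le Cg$, and $O_P(1)$ for a sequence bounded in probability. "With high probability" means with probability tending to one.

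### B. Mode-locking networks

*Random frequencies.* As in Ref. [8], the $\omega_k$ are independent and uniform on $[0,1]$, and $\gamma=1/(2(N-1))$. The complete ML graph contains the interactions allowed by Eq. (1). The couplings are real or complex, with variance $N^{-2}$. For $1<A<3$, the diluted graph keeps each interaction with probability $N^{A-3}$, and the variance is $N^{1-A}$.

*The ring.* The modes are labeled by $\mathbb Z_N$. The index $e$ runs over ordered quadruples of distinct modes with $k_1+k_3=k_2+k_4$ modulo $N$. The real and imaginary parts of $J_e$ are independent, each with variance $N^{-2}$.

For $f,u\in\mathbb C^N$ put
$$(u,f)=\frac1N\sum_k\bar u_kf_k,\quad \|f\|^2=(f,f),\quad \hat f_t=\frac1N\sum_kf_ke^{-2\pi ikt/N},\quad \Xi(f)=\sum_{t\in\mathbb Z_N}|\hat f_t|^4 .$$
Let $\bar ab$ denote the vector $(\bar a_kb_k)_k$. On the ring,
$$\mathbb E\,H(a)H(b)=N\xi(\bar ab),\qquad \xi(f)=N^{-3}\sum_ef_{k_1}\bar f_{k_2}f_{k_3}\bar f_{k_4}.$$
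The same sum with repeated indices allowed equals $\Xi(f)$. There are four kinds of repetition, and each contributes at most $\|f\|^4/N$ by Cauchy–Schwarz. Hence
$$|\xi(f)-\Xi(f)|\le4\|f\|^4/N. \tag{2}$$

### C. The single-mode problem

For $h\ge0$, let $X$ be a normal variable of mean $h$ and unit variance, conditioned to be positive. Define
$$\mathcal L(h)=\log\Big(\sqrt{\tfrac2\pi}\int_0^\infty e^{hx-x^2/2}dx\Big),\quad M=\mathcal L'(h)=\mathbb EX,\quad\theta=hM,\quad m=\frac M{\sqrt{1+\theta}}.$$
Integration by parts gives $\mathbb EX^2=1+\theta$. Let $\nu_h$ be the law of a complex amplitude with uniform phase and intensity $X/\sqrt{1+\theta}$. This intensity has mean $m$ and second moment $1$.

We tie $h$ to the temperature, and define the paramagnetic free entropy $\phi_0$, by
$$2\beta^2m^4=\theta,\qquad \phi_0(\beta)=\mathcal L(h)-\frac\theta4-\frac12\log(1+\theta). \tag{3}$$

Let $z\in\mathbb C$ have independent standard normal components, and let $a\sim\nu_h$ be independent of $z$. The density of $z+\sqrt s\,a$ relative to that of $z$ is
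$$\ell_s(y)=\int\nu_h(db)\,e^{\sqrt s\,{\rm Re}\,\bar yb-s|b|^2/2}.$$
The corresponding relative entropy is $\psi(s)=\mathbb E\log\ell_s(z+\sqrt s\,a)=\mathbb E\,\ell_s(z)\log\ell_s(z)$. We define
$$\Phi(\beta,q)=\psi(4\beta^2q^3)-\tfrac32\beta^2q^4,\qquad \beta_c=\inf\Big\{\beta:\ \sup_{q>0}\Phi(\beta,q)>0\Big\}. \tag{4}$$

**Lemma 1.**

(i) We have $m'(h)>0$, and $y\mapsto\mathcal L(\sqrt y)$ is concave. Equation (3) defines an analytic bijection $h\mapsto\beta(h)$ of $(0,\infty)$ with positive derivative.

(ii) The function $\chi(x)=\mathbb E\log\ell_s(z+\sqrt x)$ is concave and increasing on $[0,\infty)$.

(iii) We have $0<\beta_c<\infty$. For $\beta_c\le\beta\le2\beta_c$ there is $q\le C$ with $\Phi(\beta,q)\ge c(\beta-\beta_c)$. For $\beta\le\beta_c$ and $0<\epsilon<1$,
$$\Phi_\epsilon:=\max_{\epsilon\le q\le2}\Phi(\beta,q)\le-c_\epsilon(\beta_c-\beta).$$

The proof is in Appendix A. Part (iii) says that $\Phi$ crosses zero with nonzero slope, although $\nu_h$ moves with the temperature. This is what fixes the exponents.

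## III. ANALYTIC METHODS

This section concerns the ring.

### A. Large and small Fourier components

The first lemma is a covering argument of the kind used for nonlinear large deviations [13]. Let $f_{(1)}\ge f_{(2)}$ be the two largest of the numbers $|\hat f_t|$.

**Lemma 2.** For $\eta>0$ there is a set $\mathcal U$ of at most $N^{C_\eta}$ vectors, with $\|u\|\le1$ and $\max_k|u_k|\le C_\eta$, with the following property. For each $f$ with $\|f\|\le2$, some $u\in\mathcal U$ has ${\rm Re}(u,f)\ge0$ and
$$[{\rm Re}(u,f)]^4\ge\Xi(f)+2f_{(1)}^2f_{(2)}^2-\eta .$$

*Proof.* Let $P$ project on the $n\ge2$ largest Fourier components of $f$. By Parseval's identity the other components contribute at most $16/n$ to $\Xi(f)$. Thus $\|Pf\|^4\ge\Xi(f)+2f_{(1)}^2f_{(2)}^2-16/n$. Fix $n>32/\eta$. Take for $\mathcal U$ the union of fine symmetric nets of the unit spheres of all spans of $n$ Fourier modes. ∎

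**Lemma 3.** Let the $f_k$ be independent and identically distributed, with $\mathbb Ee^{c|f_k|^2}\le2$. Let $S=\mathbb Z_N\setminus\{0\}$, or $S=\mathbb Z_N$ if $\mathbb Ef_k=0$. For each $B>0$ there is $\epsilon_0(B,c)>0$ such that, for $\epsilon\le\epsilon_0$,
$$\mathbb E\Big[\exp\Big(BN\sum_{t\in S}|\hat f_t|^4\Big);\ \max_{t\in S}|\hat f_t|\le\epsilon\Big]\le C .$$

*Proof.* We may center $f$. Let $\varphi(x)=x^4$ on $[0,\epsilon]$, continued by its tangent line. Then $\varphi(x)\le\min(x^4,4\epsilon^2x^2)$. The function $\exp(BN\sum_S\varphi(|\hat f_t|))$ is convex in $f$ and dominates the integrand.

A centered subgaussian vector is dominated in convex order by a standard Gaussian vector times a universal multiple of its subgaussian constant [14, Theorem 1.1]. We may therefore take the $\hat f_t$ to be independent complex Gaussians of variance $C/N$. For small $\epsilon$, each factor then has expectation at most
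$$1+BN\,\mathbb E\big[|\hat f_t|^4e^{4BN\epsilon^2|\hat f_t|^2}\big]\le1+C/N. \qquad∎$$

### B. The paramagnet

The annealed Gibbs measure is $\mu_\beta=e^{N\beta^2\xi(I)/2}\mu/\mathbb EZ$. We compare it with the product measure $\nu=\nu_h^{\otimes N}$, where $h$ solves Eq. (3). For $a\in\mathbb C^N\setminus\{0\}$, let $a^\circ=a/\|I\|^{1/2}$ be its projection on the constraint surface, and let $I^\circ=I/\|I\|$. Define
$$\Delta=N(\|I\|-1)^2+N(\hat I^\circ_0-m)^2+N\sum_{t\ne0}|\hat I^\circ_t|^4,\qquad\mathcal T_K=\{\Delta\le K^2\}.$$

**Lemma 4.** We have $\mathbb EZ\asymp e^{N\phi_0(\beta)}$. There is a probability measure $\tilde\mu=w(I^\circ)\,\nu$ whose image under $a\mapsto a^\circ$ is $\mu_\beta$. For $K\ge1$ it satisfies
$$w\le e^{CK^2}\ \text{on }\mathcal T_K,\qquad\tilde\mu(\mathcal T_K^c)\le Ce^{-cK^2}. \tag{5}$$

The proof is in Appendix B. Put $H^\circ(a)=H(a^\circ)$, and write its covariance as $N\xi^\circ(a,b)$. For a centered Gaussian $G$, put $\mathcal E(G)=\exp(G-\frac12{\rm Var}\,G)$. Then
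$$L:=\frac Z{\mathbb EZ}=\int\mathcal E(\beta H^\circ)\,d\tilde\mu .$$

### C. Gaussian comparison

We use Kahane's inequality [15]. Let $G$ and $G'$ be centered Gaussian fields with ${\rm Cov}\,G\ge{\rm Cov}\,G'$ pointwise. For a finite measure $\lambda$ and a concave function $F$,
$$\mathbb EF\Big(\int\mathcal E(G)\,d\lambda\Big)\le\mathbb EF\Big(\int\mathcal E(G')\,d\lambda\Big). \tag{6}$$
We need only fields that are finite linear combinations of Gaussians, and $F$ a power or the logarithm.

Let $1\le K\le\sqrt N/2$ and $a,b\in\mathcal T_K$. Equation (2) gives
$$|\xi^\circ(a,b)-\Xi(\bar ab)|\le CK/\sqrt N. \tag{7}$$
Now $\Xi(\bar ab)\ge[{\rm Re}(a,b)]^4$, and $x^4\ge4q^3x-3q^4$ for all real $x$. Therefore, for every $q\ge0$,
$$N\beta^2\xi^\circ(a,b)+3N\beta^2q^4+CK\sqrt N\ \ge\ 4\beta^2q^3\,{\rm Re}\sum_k\bar a_kb_k. \tag{8}$$
This compares the ML model with independent modes in a random field.

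## IV. OBSERVABLES AND RESULTS

### A. Critical behaviour

**Theorem 1.** On the ring there are constants $c,C,\delta_0>0$ with the following property. Let $\beta=\beta_N\le\beta_c+\delta_0$ be bounded away from zero, and put
$$x=\sqrt N(\beta-\beta_c),\qquad D=N\phi_0(\beta)-\log Z(\beta).$$

(a) If $x\to-\infty$, then $\mathbb E|Z/\mathbb EZ-1|\to0$.

(b) If $x$ is bounded above, then $D=O_P(1)$.

(c) If $x\to+\infty$, then $cx^2\le D\le Cx^2$ with high probability.

By Lemma 4, $D=-\log L+O(1)$, so it suffices to study $L$.

*Proof of the lower bound in (c).* The argument is a fractional-moment form of Guerra's one-step bound [16]. Let $\delta=\beta-\beta_c$. Take $q$ from Lemma 1(iii), and put $s=4\beta^2q^3$. Let $L_K$ be the part of $L$ coming from $\mathcal T_K$. Apply Eq. (6) with $F(v)=v^{1-\eta}$, where $0<\eta\le\frac12$, to the fields
$$G=\beta H^\circ+\varsigma y,\qquad G'=\sqrt s\,{\rm Re}\sum_k\bar z_ka_k,\qquad\varsigma^2=3N\beta^2q^4+CK\sqrt N .$$
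Here $y$ is a standard normal variable and the $z_k$ are copies of $z$, all independent of each other and of the couplings. Equations (8) and (5) give
$$\mathbb EL_K^{1-\eta}\;e^{-\eta(1-\eta)\varsigma^2/2}\le e^{CK^2}\big[\mathbb E\,\ell_s(z)^{1-\eta}\big]^N.$$
Since $\mathbb E\,\ell_s(z)^2\le C$, Taylor's formula gives $\mathbb E\,\ell_s(z)^{1-\eta}\le1-\eta\psi(s)+C\eta^2$. Hence
$$\log\mathbb EL_K^{1-\eta}\le-N\eta\,\Phi(\beta,q)+C(N\eta^2+K^2).$$
Choose $\eta=\kappa\delta$ and $K=\kappa x$, with $\kappa$ a small constant. The right side is then at most $-cx^2$. Also $\mathbb E(L-L_K)\le Ce^{-cK^2}$ by Eq. (5). Markov's inequality gives $L\le e^{-c'x^2}$ with high probability.

*Proof of (a).* We use a truncated second moment, a method that goes back to Talagrand for $p$-spin models [17]. Fix $K$ and write $\mathcal T=\mathcal T_K$. Let $\epsilon$ be given by Lemma 3 with $B=4\beta_c^2$, for products of two variables of law $\nu_h$. For $a\in\mathcal T$, define its neighbourhood and the weight of that neighbourhood by
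$$\mathcal B(a)=\{b\in\mathcal T:\Xi(\bar ab)>\epsilon^4\},\qquad W(a)=\log\int_{\mathcal B(a)}\mathcal E(\beta H^\circ(b))\,\tilde\mu(db).$$
Set
$$L^-=\int_{\mathcal T}\mathcal E(\beta H^\circ(a))\,\mathbf 1\{W(a)\le-\log N\}\,\tilde\mu(da)\le L.$$

For the first moment, tilt the couplings by $\mathcal E(\beta H^\circ(a))$. This shifts their mean and turns $W(a)$ into
$$W^*(a)=\log\int_{\mathcal B(a)}\mathcal E(\beta H^\circ(b))\,e^{N\beta^2\xi^\circ(a,b)}\,\tilde\mu(db).$$
Appendix C proves that
$$\int_{\mathcal T}\mathbb E\big(W^*(a)-N\Phi_\epsilon\big)_+\,\tilde\mu(da)\le C_K\sqrt N. \tag{9}$$
By Lemma 1(iii), $N\Phi_\epsilon\le-c|x|\sqrt N$. Markov's inequality shows that the truncation removes a mass $O(C_K/|x|)$. Thus $\mathbb EL^-\ge1-Ce^{-cK^2}-o(1)$.

In the second moment, the pairs with $b\in\mathcal B(a)$ contribute at most $1/N$, because of the truncation. The remaining pairs contribute at most
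$$1+e^{CK^2}\iint_{\mathcal T^2,\ \Xi(\bar ab)\le\epsilon^4}\big|e^{N\beta^2\xi^\circ(a,b)}-1\big|\,d\nu\,d\nu .$$
Under $\nu\otimes\nu$, averaging over the phases makes two terms of $\xi(\bar ab)$ orthogonal unless they involve the same four modes. So $N\xi(\bar ab)$ has second moment $O(1/N)$, and the integrand tends to zero in probability. On the domain of integration its square is at most $Ce^{4\beta_c^2N\Xi(\bar ab)}$, whose integral is bounded by Lemma 3. The integral above therefore tends to zero.

We have shown $\mathbb E(L^-)^2\le1+o(1)$. Since $\mathbb EL=1$, letting $N\to\infty$ and then $K\to\infty$ proves (a).

*Proof of (b) and of the upper bound in (c).* Markov's inequality shows that the negative part of $D$ is $O_P(1)$. Fix $\eta>0$. Part (a) holds along every sequence, so there is $x_0$ such that $\mathbb E|L-1|\le\eta$ for all large $N$ and all $x\le-x_0$.

With probability at least $1-4\eta$, we then have $|D|\le C$ at both $x=-x_0$ and $x=-2x_0$. The convex function $\log Z(\beta)$ lies above the extension of its chord through these two points. Since $\phi_0$ is smooth, this gives $D\le C(1+x_0^2+x^2)$ for $x\ge-x_0$, and (b) follows. For (c), use the two points $\beta_c-\delta$ and $\beta_c-2\delta$ instead, with $\delta_0\le\beta_c/4$. ∎

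### B. Specific heat

The specific heat per mode is $c_V=\beta^2N^{-1}(\langle H^2\rangle-\langle H\rangle^2)$. Its finite-size scaling form is $c_V=N^{\alpha/\nu_{\rm eff}}\hat f(N^{1/\nu_{\rm eff}}\tau)$, where $\tau$ is the reduced temperature [8].

Suppose that $x$ is bounded above. Theorem 1(b) gives
$$\Big\langle\cosh\frac{H-N\phi_0'(\beta)}{\sqrt N}\Big\rangle=\frac12\sum_\pm e^{\mp\sqrt N\phi_0'(\beta)}\,\frac{Z(\beta\pm N^{-1/2})}{Z(\beta)}=O_P(1).$$
Thus $c_V=O_P(1)$ above $T_c$ and throughout the critical window. The same bound controls the third cumulant of $H$. Consequently $c_V$ changes by an amount tending to zero in probability over any interval of length $o(N^{-1/2})$ in that region.

Now take $N^{-1/2}\ll\delta\ll1$. The second difference of $\log Z$ with step $\delta$, divided by $N\delta^2$, is a weighted average of $c_V/\beta^2$. When centered at $\beta_c-2\delta$, it tends to $\phi_0''(\beta_c)$ by part (b). When centered at $\beta_c$, it lies below this value by a finite amount, by parts (b) and (c).

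The specific heat therefore has a finite drop, whose width is exactly of order $N^{-1/2}$. In terms of exponents,
$$\alpha=0,\qquad\nu_{\rm eff}=2 .$$
At fixed $\beta$ slightly above $\beta_c$, the singular part of the free energy is of order $(\beta-\beta_c)^2$, so there is no latent heat.

### C. Inverse participation ratios

The ratios of Ref. [8] are
$$Y_2=\frac N{(\sum_kI_k)^2},\qquad Y_4=\frac1{N^2}\sum_kI_k^4 .$$
The Cauchy–Schwarz and Hölder inequalities give $1\le NY_2\le NY_4$.

On the ring they can be computed exactly when $x$ is bounded above. By Eq. (5), an event of vanishing $\nu$-probability has vanishing $\tilde\mu$-probability. Its Gibbs weight also vanishes, because $1/L=O_P(1)$. The law of large numbers then gives
$$NY_2\to\frac{1+\theta}{M^2},\qquad NY_4\to\frac{\mathbb EX^4}{(1+\theta)^2}=\frac{h^2(1+\theta)+3+5\theta}{(1+\theta)^2}.$$

The next result holds at all temperatures, for real or complex couplings.

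**Theorem 2.** Fix $\beta>0$.

(a) On the complete ML graph, with high probability over the random frequencies,
$$\mathbb E\langle NY_4\rangle\le C_0(1+\beta)^8,\qquad\mathbb E\langle\max_kI_k\rangle\le C_0\big(\beta^2+\sqrt{\log N}\big),$$
where $C_0$ does not depend on $\beta$.

(b) On the diluted graph with $1<A<3$, we have $\langle Y_4\rangle\le N^{-c}$ with high probability, for some $c=c(A)>0$. Hence no finite set of modes carries a finite fraction of $\sum_k|a_k|^4$.

(c) Consider any graph with at least $cN$ interactions, on distinct quadruples, with degrees at most a constant $d$ and couplings of unit variance. With high probability, under the couplings and the Gibbs measure, at most $N^{1-c'}$ modes carry a fraction $1/(32d)$ of $\sum_k|a_k|^4$. In particular $NY_4\ge N^{c'}/(32d)^2$.

*Proof.* We use a positive-temperature version of the Lagrange multiplier argument that Chen and Sen applied to ground states on $\ell_p$ spheres [18].

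Let $H_k$ be the sum of the terms containing mode $k$. Then $I_k\partial_{I_k}H=H_k/2$ and $\sum_jI_j\partial_{I_j}H=2H$. Let $\mathbf e_k$ be the $k$th coordinate vector. The field $I_k^{n+1}(\mathbf e_k-I_kI/N)$ is tangent to the intensity sphere and to the boundary of its positive part. The divergence theorem gives
$$\Big\langle I_k^{n+2}\Big(1+\frac nN+\frac{2\beta H}N\Big)\Big\rangle=(n+1)\langle I_k^n\rangle+\frac\beta2\langle I_k^nH_k\rangle .$$
Jensen's inequality gives $Z\ge1$, so $\langle(-2\beta H/N-\frac12)_+\rangle\le e^{-N/4}$. Also $I_k\le\sqrt N$. For $n\le2\log N$ and large $N$, it follows that
$$\langle I_k^{n+2}\rangle\le2(n+1)\langle I_k^n\rangle+\beta\langle I_k^nH_k\rangle+1. \tag{10}$$

Suppose that $\mathbb EH_k(a)^2\le vI_k$ for all $k$ and all $a$ on the constraint surface. Gaussian integration by parts, followed by the Cauchy–Schwarz and Hölder inequalities, gives $\mathbb E\langle I_k^nH_k\rangle\le2\beta v\,\mathbb E\langle I_k^{n+1}\rangle$. Substituting in Eq. (10) and using Hölder's inequality again,
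$$\big(\mathbb E\langle I_k^{n+2}\rangle\big)^{1/(n+2)}\le2\beta^2v+\sqrt{2n+3}. \tag{11}$$

(a) Divide the band into bins of width $\gamma$. Let bin $j$ contain $n_j$ modes, with total intensity $F_j$. The FMC forces the alternating sum of the four bin indices to lie in $[-2,2]$. Young's convolution inequality and Hölder's inequality give
$$\frac{\mathbb EH_k^2}{I_k}\le\frac C{N^2}\Big(\sum_jF_j^{3/2}\Big)^2\le C\Big(\frac1N\sum_jn_j^3\Big)^{1/2}.$$
The right side is bounded by an absolute constant with high probability. Apply Eq. (11) with $n=2$ and with $n=\lceil\log N\rceil$.

(b) Put $d=N^{A-1}$, and let $\lesssim$ hide powers of $\log N$. Chernoff bounds show that, with high probability, each mode lies in $\lesssim d$ interactions, each pair in $\lesssim d_2:=1+d/N$, and each triple in $\lesssim1$. Below, $j,l,r$ denote the other three modes of an interaction $e\ni k$.

If $d\ge N^{5/4}$, Cauchy–Schwarz gives
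$$\frac1d\sum_{e\ni k}I_jI_lI_r\le\frac1d\Big(\sum_{e\ni k}I_j^2I_l^2\Big)^{1/2}\Big(\sum_{e\ni k}I_r^2\Big)^{1/2}\lesssim\frac{N\sqrt{d_2N}}d\lesssim N^{3/8}.$$
So $v\lesssim N^{3/8}$. Since $Y_4\le\max_kI_k^2/N$, Eq. (11) gives $\mathbb E\langle Y_4\rangle\lesssim N^{-1/4}$.

If $d\le N^{5/4}$, we use that $\max_e|J_e|\lesssim d^{-1/2}$ with high probability. Hölder's inequality gives
$$|H_k|\le|a_k|\Big(\sum_{e\ni k}|J_e|^4\Big)^{1/4}\Big(\sum_{e\ni k}|a_ja_la_r|^{4/3}\Big)^{3/4}\lesssim I_k^{1/2}N^{3/4}(d_2^3/d)^{1/4}.$$
Sum Eq. (10) over $k$ with $n=2$, and use $\sum_kI_k^{5/2}\le N^{5/4}$. This gives $\langle Y_4\rangle\lesssim N^{-1}+(d_2^3/d)^{1/4}$, which is a negative power of $N$.

(c) With high probability $g=\max_e|J_e|\asymp\sqrt{\log N}$. Consider the configurations in which the four modes of the strongest interaction have $I_k\ge\sqrt N/4$, and the cosine of the phase of that term is at least $\frac12$. They have $\mu$-measure at least $e^{-CN}$. On this set every other term averages to zero, since it contains a free phase.

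Jensen's inequality gives $\log Z\ge\beta gN/32-CN$. Hence $H\ge gN/64$ with high Gibbs probability. On the other hand,
$$H\le\frac14\sum_kg_kI_k^2,\qquad g_k=\sum_{e\ni k}|J_e|\le dg .$$
The modes with $g_k>g/32$ must therefore carry $\sum I_k^2\ge N/(32d)$. By the Gaussian tail bound, there are at most $N^{1-c'}$ of them with high probability. Cauchy–Schwarz gives the bound on $NY_4$. ∎

The power counting of Ref. [8] places sparse graphs exactly at the condensation threshold $A_c=1$. Part (c) shows that the factor $\sqrt{\log N}$ from the largest Gaussian coupling decides this borderline case. The energy is then superextensive, and $NY_4$ diverges.

## V. CONCLUSIONS AND OUTLOOK

On the periodic comb with complex couplings, the smoothed-cubic laser has a transition at the temperature given by Eqs. (3) and (4). Its exponents are exactly those of the REM, so in this model mode-locking does not change them. This supports reading the estimate $\alpha\simeq0.57$ of Ref. [8] as a finite-size effect, like the value $0.52$ measured for the REM itself [5].

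For random frequencies, the absence of condensation on the complete ML graph is established at every temperature. Simulations on sparse graphs with Gaussian couplings should instead be expected to localize as $N$ grows.

Extending Theorem 1 to the model of Ref. [8] requires three further steps. In an open band, $h$ and $q$ depend on the frequency. Random frequencies break the exact Fourier representation (2). Real couplings add a term $\xi(a^2)$ to the variance of the energy, which favours phase-aligned configurations. For these reasons our $T_c$ should not be compared with the value measured there. We also do not determine the overlap distribution below $T_c$.

## APPENDIX A: PROOF OF LEMMA 1

(i) Integration by parts gives ${\rm Cov}(X,X^2)=\theta'$ and ${\rm Var}\,X^2=h\theta'+2(1+\theta)$. Also ${\rm Var}\,X=M'$. It follows that
$$(m^2)'=\frac{M\det\Sigma}{(1+\theta)^2}>0,$$
where $\Sigma$ is the covariance matrix of $(X,X^2)$.

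Put $\zeta=hM'/M$. Since $M>h$ and $M'=1-M(M-h)<1$, we have $\zeta<1$. Thus $M/h$ decreases, which is the concavity of $\mathcal L(\sqrt y)$. Since $M^2/(M^2+M')=m^2\ge2/\pi$, we also have $M'\le M^2$, that is, $\zeta\le\theta$. Finally,
$$\frac{d\log\beta^2}{d\log h}=\frac{1+3\theta-\zeta(3+\theta)}{1+\theta}.$$
This is positive: use $\zeta<1$ if $\theta\ge1$, and $\zeta\le\theta$ if $\theta<1$. Clearly $\beta(h)$ runs from $0$ to $\infty$.

(ii) Let $p(I)$ be $e^{-sI/2}$ times the density of the intensity under $\nu_h$. It is log-concave. Averaging over the phase gives
$$\ell_s(y)=\sum_{n\ge0}c_n\frac{\tau^n}{n!},\qquad\tau=\frac{s|y|^2}4,\qquad c_n=\frac1{n!}\int_0^\infty I^np(I)\,dI .$$
By integration by parts, $c_n/c_{n+1}$ is the mean of the increasing function $-p'/p$ under the weight $I^{n+1}p$. It therefore increases with $n$.

Next, $\partial_\tau\log\ell_s$ is the mean of $c_{n+1}/c_n$ under the weights $c_n\tau^n/n!$. It is positive and decreases with $\tau$. So $\log\ell_s$ is a concave increasing function of $|y|^2$.

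The variable $|z+\sqrt x|^2$ is distributed as a sum of $1+P$ independent exponentials of mean $2$, where $P$ is Poisson with mean $x/2$. The expectation of a concave increasing function of this sum is concave and increasing in the number of terms. Poisson averaging preserves both properties.

(iii) Use the variable $\sigma=4\beta^2q^3m$. Then
$$\Phi=\tilde\psi_h(\sigma)-\tfrac38(2\theta)^{-1/3}\sigma^{4/3}, \tag{A1}$$
where $\tilde\psi_h$ is the function $\psi$ for an amplitude of intensity $X/M$.

We claim that $\tilde\psi_h(\sigma)$ is nondecreasing in $h$. The variable $X/M$ has mean one and density proportional to $e^{hMx-M^2x^2/2}$. For $h_1<h_2$, the logarithm of the ratio of the second density to the first is concave. The two densities have the same mass and the same mean, so their difference has sign pattern $-,+,-$. Hence every concave function has a larger mean at $h_2$.

Let $\chi_1$ be the function in (ii) at $h_1$, with $s=\sigma/m(h_1)$. Positivity of relative entropy, followed by (ii), gives
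$$\tilde\psi_{h_2}(\sigma)\ge\mathbb E_{h_2}\chi_1(\sigma X/M)\ge\mathbb E_{h_1}\chi_1(\sigma X/M)=\tilde\psi_{h_1}(\sigma).$$
This proves the claim.

Convexity of relative entropy gives $0<\tilde\psi_h\le\sigma/2$. For two independent amplitudes $b,b'$ of intensity $X/M$, we also have $\tilde\psi_h\le\log\mathbb Ee^{\sigma{\rm Re}\,\bar bb'}\le C\sigma^2$, uniformly for bounded $h$. Together with the claim, these bounds show that $0<\beta_c<\infty$. They also show that, near $\beta_c$, positive values of $\Phi$ occur only for $\sigma$ in a compact subset of $(0,\infty)$.

By continuity, at $\beta_c$ we have $\Phi\le0$ for all $\sigma$, with equality at some $\sigma_c>0$. At fixed $\sigma$, the first term in Eq. (A1) is nondecreasing in $\beta$. The second has derivative at least $c\sigma^{4/3}$. Both inequalities of (iii) follow. ∎

## APPENDIX B: PROOF OF LEMMA 4

*Tilted measures.* Put $\Gamma(x)=\max_{\varrho>0}[x\varrho+\log\varrho-(\varrho^2-1)/2]$. Let $u_k\ge0$ with $\|u\|\le1$. Take independent variables $X_k$ with parameters $hu_k$, and project the vector $X$ on the sphere. Laplace's method in the radial variable shows that its density relative to $\mu$ is
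$$\asymp\exp\Big[N\Gamma\big(h(u,I)\big)-\sum_k\mathcal L(hu_k)\Big], \tag{B1}$$
uniformly for bounded $h$.

For $r<1$, let $h_r$ solve $m(h_r)=r$, with $h_r=0$ if $r\le m(0)$. Put
$$\mathcal J(r)=\Gamma(h_rr)-\mathcal L(h_r),\qquad U(r)=\tfrac12\beta^2r^4-\mathcal J(r).$$
For $r>m(0)$, the maximizer in $\Gamma(h_rr)$ is $\varrho=\sqrt{1+\theta(h_r)}$, and $\Gamma(hr)-\mathcal L(h)$ is stationary at $h=h_r$. Hence, with $\beta(0)=0$,
$$U'(r)=2r^3\big[\beta^2-\beta(h_r)^2\big],\qquad U(m)=\phi_0(\beta)\ge0 .$$
Since $\mathcal J(r)\to\infty$ as $r\to1$, we can fix $r_1<1$ with $\mathcal J(r_1)\ge\beta^2/2+1$. By Lemma 1(i), $U(r)\le\phi_0-c(r-m)^2$ on $[0,r_1]$. The same lemma gives $\sum_k\mathcal L(hu_k)\le N\mathcal L(h)$, so Eq. (B1) yields
$$\mu\{(u,I)\ge r\}\le Ce^{-N\mathcal J(r)},\qquad r\le r_1. \tag{B2}$$

*Lower bound.* On the sphere write $r=\hat I_0$ and $V=N\sum_{t\ne0}|\hat I_t|^4$, so that $\Delta=N(r-m)^2+V$. Use Eq. (B1) with $u=1$, and Eq. (2). The function $\beta^2r^4/2-\Gamma(hr)+\mathcal L(h)$ has value $\phi_0$ and zero slope at $r=m$. Therefore the density of $e^{N\beta^2\xi(I)/2}\mu$ relative to the projection of $\nu$ is
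$$\exp\big[N\phi_0+O(1+\Delta)\big].$$
Under $\nu$, second and fourth moment bounds give $\Delta=O_P(1)$. It follows that $\mathbb EZ\ge ce^{N\phi_0}$. Defining $w$ as this density divided by $\mathbb EZ$, we get $w\le Ce^{C\Delta}$.

*Upper bound.* We show that, for small $\kappa>0$,
$$\int e^{N\beta^2\Xi(I)/2+\kappa\Delta}\,d\mu\le Ce^{N\phi_0}. \tag{B3}$$
Note that $\Delta\le2N$ and $\Xi(I)\le1$ on the sphere. There are three regions.

The region $r>r_1$ contributes at most $Ce^{-N+2\kappa N}$, by Eq. (B2).

Next, consider the region where $r\le r_1$ and $\max_{t\ne0}|\hat I_t|\le\epsilon$. Cut it into slabs $|r-r'|\le N^{-1/2}$, and use on each the tilt $h_{r'}$ with $u=1$. The functions $\Gamma(h_{r'}r)-\mathcal L(h_{r'})$ and $\mathcal J(r)$ agree to first order at $r'$ and have Lipschitz derivatives. So a slab contributes at most
$$Ce^{N\phi_0-cN(r'-m)^2}\;\mathbb E_{h_{r'}}\Big[e^{(\beta^2/2+\kappa)V};\ \max_{t\ne0}|\hat I_t|\le\epsilon\Big].$$
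For small $\epsilon$ the last expectation is bounded. Indeed, Lemma 3 applies when the norm before projection lies in $[\frac12,2]$. The complementary event has probability at most $Ce^{-cN}$, while $V\le N\epsilon^2$. The sum over slabs is therefore at most $Ce^{N\phi_0}$.

In the remaining region, $I_{(1)}\ge I_{(2)}>\epsilon$. Lemma 2 with $\eta=\epsilon^4$ gives $u\in\mathcal U$ with $(|u|,I)^4\ge\Xi(I)+\epsilon^4$. By Eq. (B2), on a grid of mesh $1/N$, we have $\int e^{N\beta^2(|u|,I)^4/2}d\mu\le CNe^{N\phi_0}$. This region thus contributes at most $N^Ce^{N(\phi_0-\beta^2\epsilon^4/2+2\kappa)}$. Choosing $\kappa$ small proves Eq. (B3), and hence $\mathbb EZ\le Ce^{N\phi_0}$.

*The radial variable.* Under $\tilde\mu$, given $I^\circ$, the variable $\varrho=\sqrt{1+\theta}\,\|I\|$ has density proportional to $\varrho^{N-1}e^{N(hr\varrho-\varrho^2/2)}$, where $r=\hat I_0^\circ$. This density is $N$-strongly log-concave, and its mode is within $C(|r-m|+1/N)$ of $\sqrt{1+\theta}$. Together with Eq. (B3), this gives $\int e^{c\Delta}d\tilde\mu\le C$. Markov's inequality completes the proof of Eq. (5). ∎

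## APPENDIX C: THE WEIGHT OF A NEIGHBOURHOOD

We prove Eq. (9). The quantity $W^*$ is a Franz–Parisi potential [19], and the idea of bounding such a potential by Gaussian interpolation is taken from El Alaoui and Krzakala [20]. To reach accuracy $\sqrt N$, we let the comparison field depend on the configuration.

Fix $a\in\mathcal T$ and write $R=\bar ab$. Let $q(b)\in[\epsilon,2]$ be $\Xi(R)^{1/4}$ rounded up to a multiple of $1/N$. Write $s=4\beta^2q^3$.

*Symmetry.* The maps $b_k\mapsto e^{i\vartheta+2\pi ikt/N}b_k$ preserve $H^\circ$, $\tilde\mu$, $\mathcal B(a)$ and $\xi^\circ(a,b)$. At a cost of $2\log N$ in $W^*$, we may restrict the integral to the set $\mathcal B'$ where $|\hat R_0|=R_{(1)}$ and $|\arg\hat R_0|\le\pi/N$.

*Comparison.* Let $y,y'$ be independent standard normals, and let $\varsigma^2=CK\sqrt N$. Define
$$G(b)=\beta H^\circ(b)+\sqrt{3N}\,\beta q(b)^2y+\varsigma y',\qquad G'(b)=\sqrt{s(b)}\,{\rm Re}\sum_k\bar z_kb_k .$$
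Equation (8), with $q=\sqrt{q(b)q(b')}$, shows that ${\rm Cov}\,G\ge{\rm Cov}\,G'$. Apply Eq. (6) with $F=\log$ and $\lambda=e^{5N\beta^2q(b)^4/2}\tilde\mu$ on $\mathcal B'$. The terms in $y$ and $y'$ cost $C_K\sqrt N$. Using Eqs. (5) and (7), we obtain
$$\mathbb EW^*(a)\le C_K\sqrt N+\mathbb E_z\log\int_{\mathcal B'}\mathcal E(G'(b))\,e^{Nsq-3N\beta^2q^4/2}\,\nu(db), \tag{C1}$$
where $s=s(b)$ and $q=q(b)$.

We split the integral according to the value of $q$, of which there are at most $2N$, and according to the size of $R_{(2)}$. Put
$$S(q,u)=\sum_k\log\ell_s(z_k+\sqrt s\,u_ka_k)-N\psi(s).$$

*One large component.* Suppose $R_{(2)}\le\epsilon$. The inequality $v^3(v-v')\le v^4-v'^4$, valid for $0\le v'\le v$, gives
$$Nsq\le s\,{\rm Re}\sum_k\bar a_kb_k+4\beta^2N\sum_{t\ne0}|\hat R_t|^4+C .$$
This part of the integral is at most $Ce^{N\Phi(\beta,q)+S(q,1)}\Omega_q$. Here $\Omega_q$ is the average of
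$$\exp\Big(4\beta^2N\sum_{t\ne0}|\hat R_t|^4\Big)\,\mathbf 1\Big\{\max_{t\ne0}|\hat R_t|\le\epsilon\Big\}$$
when each $b_k$ is drawn from the conditional law of $a_k$ given $z_k+\sqrt s\,a_k$.

If we also average over $a\sim\nu$ and $z$, the pairs $(a_k,b_k)$ are independent and identically distributed, with both marginals $\nu_h$. Since $|R_k|^2\le(|a_k|^4+|b_k|^4)/2$, Lemma 3 gives $\mathbb E\Omega_q\le C$.

*Two large components.* Suppose $R_{(2)}>\epsilon$. By Lemma 2, some $u\in\mathcal U$ has ${\rm Re}(u,R)\ge q+\epsilon'$, for a constant $\epsilon'>0$. This part of the integral is at most
$$\sum_{u\in\mathcal U}e^{N\Phi(\beta,q)+S(q,u)-Ns\epsilon'}.$$

*The error terms.* Combining the two cases, the logarithm in Eq. (C1) is at most
$$N\Phi_\epsilon+\sup_{\epsilon\le q\le2}|S(q,1)|+\log\Big(1+\sum_q\Omega_q\Big)+\max_{q,u}\big(S(q,u)-Ns\epsilon'\big)_++C\log N .$$
The error terms are nonnegative. We bound their means over $a\sim\nu$ and $z$.

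Both $S(q,1)$ and its derivative in $q$ are sums of $N$ independent centered terms of bounded variance. Integrating the derivative shows that the supremum has mean at most $C\sqrt N$. By Jensen's inequality, the next term has mean at most $C\log N$.

For the maximum, note that $\mathbb E\log\ell_s(z+\sqrt s\,u_ka_k)=\mathbb E\chi(s|u_k|^2I_k)$. By Lemma 1(ii), this is concave and increasing in $|u_k|^2$. Since $\|u\|\le1$, we get $\mathbb ES(q,u)\le0$. The summands are uniformly subexponential, because $-sm/2\le\log\ell_s(y)\le|y|^2/2$ and the $u_k$ are bounded. Bernstein's inequality, with a union bound over polynomially many $(q,u)$, shows that the maximum has mean $o(1)$.

Using Eq. (5) to pass from $\nu$ to $\tilde\mu$, we conclude that
$$\int_{\mathcal T}\big(\mathbb EW^*(a)-N\Phi_\epsilon\big)_+\,d\tilde\mu\le C_K\sqrt N .$$
Finally, the Gaussian Poincaré inequality gives ${\rm Var}\,W^*(a)\le\beta^2N$ for each $a$. Equation (9) follows. ∎

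## REFERENCES

[1] H. Cao et al., Phys. Rev. Lett. **82**, 2278 (1999).

[2] N. Ghofraniha et al., Nat. Commun. **6**, 6058 (2015).

[3] F. Antenucci, C. Conti, A. Crisanti, and L. Leuzzi, Phys. Rev. Lett. **114**, 043901 (2015).

[4] G. Gradenigo, F. Antenucci, and L. Leuzzi, Phys. Rev. Research **2**, 023399 (2020).

[5] J. Niedda, G. Gradenigo, L. Leuzzi, and G. Parisi, SciPost Phys. **14**, 144 (2023); arXiv:2210.04362.

[6] B. Derrida, Phys. Rev. B **24**, 2613 (1981).

[7] J. Niedda, L. Leuzzi, and G. Gradenigo, arXiv:2212.05106.

[8] M. Benedetti and L. Leuzzi, *Smoothed-Cubic Spin-Glass Model of Random Lasers*, arXiv:2511.13508.

[9] J. Niedda, *Realistic Model for Random Lasers from Spin-Glass Theory*, arXiv:2306.08972.

[10] A. Bovier, I. Kurkova, and M. Löwe, Ann. Probab. **30**, 605 (2002).

[11] T. Lesieur, L. Miolane, M. Lelarge, F. Krzakala, and L. Zdeborová, arXiv:1701.08010.

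[12] W.-K. Chen, arXiv:1712.01777; W.-K. Chen, M. Handschy, and G. Lerman, arXiv:1809.06790.

[13] S. Chatterjee and A. Dembo, Adv. Math. **299**, 396 (2016).

[14] R. van Handel, *On the subgaussian comparison theorem*, arXiv:2512.18588.

[15] J.-P. Kahane, Ann. Sci. Math. Québec **9**, 105 (1985).

[16] F. Guerra, Commun. Math. Phys. **233**, 1 (2003).

[17] M. Talagrand, Probab. Theory Relat. Fields **117**, 303 (2000).

[18] W.-K. Chen and A. Sen, arXiv:2012.09343.

[19] S. Franz and G. Parisi, J. Phys. I France **5**, 1401 (1995).

[20] A. El Alaoui and F. Krzakala, arXiv:1801.01593.
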